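\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\kt}{\tilde k}
\newcommand{\ep}{\epsilon}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}

\begin{document}

\title{Bright traveling breathers of the BBM and conduit equations:\\ existence on the line and the size of the background}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bright traveling breathers of the Benjamin-Bona-Mahony (BBM) and conduit equations, previously obtained by computation and formal asymptotics, are proved to exist on the whole line. For carrier wave numbers $\sqrt3<\kt<k_*\approx7.46$ and small inverse width $\ep$, both equations have an infinite-dimensional family of exact solutions that are time periodic in a moving frame and have a nonlinear Schr\"odinger soliton as their core. The oscillatory background can be made as small as $\exp[-(\Gamma-o(1))/\ep]$, where $\Gamma=\pi\kt(\kt^2-3)/[2(\kt^2-1)]$. For the BBM equation and all but finitely many $\kt$, this exponent is proved to be sharp, so no breather in the family is localized. The obstruction is a resonance of the full, nonconvex dispersion relation at the wave number $2\kt/(\kt^2-1)$.
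\end{abstract}

\maketitle

\section{INTRODUCTION}

A weakly nonlinear wavepacket keeps its shape when self-focusing offsets dispersion, and its envelope is then approximately a bright soliton of the nonlinear Schr\"odinger (NLS) equation. This approximation holds for a limited time. It does not decide whether the underlying equation has a breather, that is, an exact pulse that repeats periodically in a moving frame.

Outside of integrable equations, breathers are expected to sit on a small oscillatory background \cite{SK,Boyd}. The rigorous theory has centered on wave equations. Groves and Schneider constructed such pulses for semilinear equations using a Hamiltonian structure \cite{GS01}, and for quasilinear equations on long, finite intervals \cite{GS08}. There are extensions to periodic media \cite{DPS} and, for certain quasilinear equations, to the whole line \cite{Hewer}. For Klein-Gordon equations, Lu obtained exponentially small tails \cite{Lu}. Gomide, Guardia, Seara, and Zeng determined their size when a Stokes constant is nonzero, which they proved for generic nonlinearities \cite{GGSZ}.

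Less is known for media with nonlocal, nonconvex dispersion. Breathers have been seen in simulations and experiments on viscous core-annular flows \cite{MH,Mao}. Chandramouli, Mao, and Hoefer \cite{CMH} computed bright traveling breathers of the Benjamin-Bona-Mahony (BBM) and conduit equations on periodic domains by continuation from NLS solitons. All of their solutions have an oscillatory background. They explained it formally with a third-order NLS equation, but found that this model can miss the background wave number by as much as $1600\%$. We know of no existence proof for these breathers and no rigorous bound on their background. The decay theorems for small BBM solutions in \cite{KM} concern velocities outside the range of linear group velocities, so they do not apply.

Here we prove that these breathers exist on the whole line for both equations (Theorem~\ref{th1}). The admissible carrier wave numbers $\sqrt3<\kt<k_*\approx7.46$ include all of those used to seed the computations in \cite{CMH}. If $\ep$ is the inverse width of the envelope, the background can be made as small as $e^{-(\Gamma-o(1))/\ep}$, with
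\begin{equation}\label{Gamma}
\Gamma=\frac{\pi}{2}d_0,\qquad d_0=\frac{\kt(\kt^2-3)}{\kt^2-1}.
\end{equation}
For the BBM equation, we also prove the matching lower bound for all but finitely many $\kt$ (Theorem~\ref{th2}). No perturbation of the nonlinearity is involved.

Several ideas are borrowed. Spatial dynamics with confinement by a definite conserved quantity comes from \cite{GS01}. The Volterra equation for the tail in the wave number domain follows the formal method of Akylas and Yang \cite{AY}. Positivity arguments excluding localized solutions appear in \cite{HM,AM}, and analytic dependence of a Stokes constant is used in \cite{GGSZ}.

\section{Model equation properties}\label{model}

We consider the BBM equation $u_t+uu_x-u_{xxt}=0$ and the conduit equation $u_t+uu_x-uu_{xxt}+u_tu_{xx}=0$. In the latter, time is rescaled so that velocities and frequencies are half of those in \cite{CMH}. With $u=1+\beta$, both take the form
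\begin{equation}\label{scalar}
\beta_t+(\beta-\beta_{xt}+F)_x=0,\qquad F=\tfrac12\beta^2+\iota(\beta_t\beta_x-\beta\beta_{xt}),
\end{equation}
where $\iota=0$ for BBM and $\iota=1$ for the conduit equation. The linear dispersion relation is $\omega_0(k)=k/(1+k^2)$. In terms of the mass flux $j=\beta-\beta_{xt}+F$, Eq.~\eqref{scalar} is equivalent to the semilinear system
\begin{equation}\label{system}
\beta_t=(1+\iota\beta)p,\qquad p_x=\beta-j+f,\qquad j_x=-(1+\iota\beta)p.
\end{equation}
Here $f=\beta^2/2$ for BBM and $f=\frac12-(\frac12+j)u^{-2}-\beta+j$ for the conduit equation. Direct differentiation verifies the second conservation law $\varrho_t+J_x=0$ (see \cite{Harris,MH} for the conduit case), with
\begin{equation}\label{cons}
(\varrho,J)=\begin{cases}(\beta^2+\beta_x^2,\ 2\beta j-\beta^2-\beta^3/3),&\iota=0,\\
(\beta^2/u+\beta_x^2/u^2,\ \beta+f-\ln u),&\iota=1.\end{cases}
\end{equation}
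In both cases the quadratic parts are $\beta^2+\beta_x^2$ and $2\beta j-\beta^2$.

A traveling breather with velocity $c=-v$ and period $2\pi/\Omega$ is a function of $\chi=x+vt$ and $\theta=\kt\chi-\Omega t$ that is $2\pi$-periodic in $\theta$. We expand
\[
g=\sum_m g_m(\chi)e^{im\theta},\qquad g_m(\chi)=\int\hat g_m(\kappa)e^{i\kappa\chi}\,d\kappa .
\]
The mode $(m,\kappa)$ has wave number $k=m\kt+\kappa$. It is resonant if $D(k)=m\Omega$, where $D(k)=\omega_0(k)+vk$. Given $\kt>\sqrt3$ and small $\ep$, we choose
\begin{equation}\label{param}
k_1=\frac{2\kt}{\kt^2+\ep^2-1},\qquad \frac1v=\kt^2+\ep^2-1+2\kt k_1,\qquad \Omega=v(2\kt+k_1).
\end{equation}
Comparing coefficients gives the factorization
\begin{equation}\label{factor}
(1+k^2)[D(k)-\Omega]=v[(k-\kt)^2+\ep^2](k-k_1).
\end{equation}
Thus $c=\omega_0'(\kt)+O(\ep^2)<0$, and the detuning $d=\kt-k_1$ equals $d_0+O(\ep^2)$.

Equation \eqref{scalar} becomes $\hat\beta_m=\mu_m\hat F_m$, where
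\begin{equation}\label{mu}
\mu_m(\kappa)=\frac{k}{(1+k^2)[m\Omega-D(k)]},\qquad
\mu_0=\frac{-1}{1+v+v\kappa^2},\qquad
\mu_1=\frac{-(\kt+\kappa)}{v(\kappa^2+\ep^2)(\kappa+d)} .
\end{equation}
At $\kappa=\ep=0$ we have $\mu_0=-(1+\kt^2)^2/[\kt^2(\kt^2+3)]$ and $\mu_2=(1+\kt^2)/(3\kt^2)$. Put $A=\beta_1$ and $q=\iota\kt\omega_0(\kt)$. To leading order,
\[
F_0=(1-4q)|A|^2,\qquad F_2=\tfrac12A^2,\qquad F_1=(1-q)\beta_0A+(1-9q)\beta_2A^*=-\frac{1+\kt^2}{\kt}\gamma|A|^2A,
\]
with the known NLS coefficients \cite{MH,CMH}
\[
\gamma=\frac{5\kt^2+3}{6\kt(\kt^2+3)}\quad(\iota=0),\qquad
\gamma=\frac{8\kt^4+5\kt^2+3}{6\kt(\kt^2+1)(\kt^2+3)}\quad(\iota=1).
\]
Since $vd_0=(1+\kt^2)\omega_0''(\kt)/2$ at $\ep=0$, the leading-order amplitude equation is
\begin{equation}\label{NLS}
(\ep^2-\partial_\chi^2)A=2\alpha^{-2}|A|^2A,\qquad \alpha^2=\omega_0''(\kt)/\gamma>0 .
\end{equation}
Its soliton gives $\beta_{\rm NLS}=2\alpha\ep\varphi(X)\cos\theta$, where $X=\ep\chi$ and $\varphi=\sech X$.

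\section{Analytical methodology}

Throughout, $\kt$ is fixed, $\ep$ is sufficiently small, and $C$ denotes constants independent of $\ep$.

\subsection{Space-time boundary value problem}

We have $\partial_x=\partial_\chi+\kt\partial_\theta$ and $\partial_t=v\partial_x-\Omega\partial_\theta$. Hence $Z=(\beta,p,j)$ evolves in $\chi$ according to
\begin{equation}\label{SD}
Z'=LZ+N(Z),\qquad LZ=-\kt Z_\theta+\Big(\frac{\Omega\beta_\theta+p}{v},\,\beta-j,\,-p\Big),\qquad
N=\Big(\frac{\iota\beta p}{v},\,f,\,-\iota\beta p\Big).
\end{equation}
Let $\langle\cdot\rangle$ be the mean in $\theta$. The mass flux $\langle j+v\beta\rangle$ is constant, and we fix the mean level by working in
\[
H=\{Z\in H^1(\mathbb T;\mathbb R^3):\langle j+v\beta\rangle=0\}.
\]
Solutions are continuous, $H$-valued, mild solutions. The map $N$ is analytic near $0$, and we write $N=N_2+N_3+\cdots$ with symmetric multilinear forms. Both $L$ and $N$ anticommute with $(SZ)(\theta)=(\beta,-p,j)(-\theta)$. A solution is \emph{reversible} if $Z(-\chi)=SZ(\chi)$, which means $u(-x,-t)=u(x,t)$.

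Substituting $\beta_x=[\Omega\beta_\theta+(1+\iota\beta)p]/v$ makes $\cF(Z)=\langle J+v\varrho\rangle$ an analytic functional near $0\in H$. It is constant along solutions. Indeed, $Z\in H^1_{\rm loc}(\mathbb R^2)$ and $[\beta_x/(1+\iota\beta)]_t=p_x$, which justifies the conservation law \eqref{cons}, and we average that law in $\theta$.

Let $k_*>\sqrt3$ be the root of $64k^6=(k^2+3)^3(k^2-1)$. The ratio of the left side to the right side decreases from the value $4$ at $k=\sqrt3$, so the root is unique. One finds $55<k_*^2<56$.

\begin{lemma}\label{spec}
For $\sqrt3<\kt<k_*$ there is a splitting $H=H_s\oplus H_c\oplus H_h$, invariant under $L$ and $S$, with the following properties uniformly in $\ep$.

(i) $H_s=\{(Ae_0+Be_1)e^{i\theta}+{\rm c.c.}\}$, and $L$ acts on it by $(A,B)\mapsto(B,\ep^2A)$. The $\beta$ components of $e_0$ and $e_1$ are $1$ and $0$, and $S(A,B)=(A^*,-B^*)$.

(ii) $H_c$ contains one mode in each harmonic $m\ne0$, with eigenvalue $i\kappa_m$, where $\kappa_{-m}=-\kappa_m\in\mathbb R$. Moreover, $\kappa_1=-d$ and $\inf_{m\ge2}\kappa_m-d\ge1/C$.

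(iii) $L$ has an exponential dichotomy on $H_h$.

(iv) For small $Z$, with $Z_n=Z_s+Z_h$,
\begin{equation}\label{coercive}
C^{-1}|\cF(Z)|^{1/2}\le\|Z\|\le C\big(|\cF(Z)|^{1/2}+\|Z_n\|\big).
\end{equation}
\end{lemma}

\begin{proof}
In harmonic $m$, the eigenvalues of $L$ are $i(k-m\kt)$ with $D(k)=m\Omega$. The eigenvectors are $E(k)=(1,-i\omega_0(k),(1+k^2)^{-1})$. For $m=0$, the constraint removes $k=0$ and leaves the eigenvalues $\pm(1+1/v)^{1/2}$. For $m=1$, use \eqref{factor} and set $E_\pm=E(\kt\mp i\ep)$, $e_0=(E_++E_-)/2$, and $e_1=(E_+-E_-)/(2\ep)$. The remaining root has $D'(k_1)>0$.

Let $m\ge2$ and $\ep=0$. The odd function $D$ has two positive critical points: a local minimum at $\kt$ and a local maximum at $k_a=[(\kt^2+3)/(\kt^2-1)]^{1/2}$. At both, $D=2k^3/(1+k^2)^2$. It follows that $2\Omega>D(k_a)$ exactly when $\kt<k_*$. There is then one real root $k_m>\kt$, with $D'(k_m)>0$, and a nonreal pair. For $|\kappa|\le d_0$ we have $k=m\kt+\kappa>\kt$, so
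\begin{equation}\label{gap}
m\Omega-D(k)\ge(m-1)\omega_0(\kt)-vd_0>0,
\end{equation}
because $v\kt<\omega_0(\kt)$. This gives (ii) with $\kappa_m=k_m-m\kt$.

For finitely many $m$, these facts persist for small $\ep$. For large $m$, the entry $im\Omega/v$ of the matrix of $L+\kt\partial_\theta$ separates from the $(p,j)$ block, whose eigenvalues are $\pm1$. Eigenvalues and projections are within $O(1/m)$ of those of the decoupled matrix, which gives uniformity.

Finally, on $Z_c=\sum\beta_mE(k_m)e^{im\theta}$, the quadratic part of $\cF$ is
\[
\sum_{m\ne0}(1+k_m^2)D'(k_m)|\beta_m|^2\asymp\sum_{m\neq0}m^2|\beta_m|^2\asymp\|Z_c\|^2 .
\]
Young's inequality for the cross terms gives (iv).
\end{proof}

The subscript $r$ will refer to $H_r=H_c\oplus H_h$, on which $L_r^{-1}$ is bounded.

\subsection{Exponentially accurate approximation}

Fix $3/2<\sigma<\pi/2$ and $0<d'<d_0$. For functions of $X$ with values in $H\cap H^3$, define
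\[
\|V\|_\cX=\sum_\pm\int e^{\sigma|\xi|}\,\big\|\widehat{e^{\pm X/2}V}(\xi)\big\|_{H^3}\,d\xi .
\]
This is an algebra norm up to a constant, since the transform of $\sech(X/2)$ decays like $e^{-\pi|\xi|}$. It controls $e^{|X|/2}\partial_X^lV$ for every $l$. Multipliers that are bounded and holomorphic for $|{\rm Im}\,\xi|\le1/2$ act boundedly. Let $V_0=\alpha\varphi(X)(e_0e^{i\theta}+{\rm c.c.})\in\cX$.

\begin{lemma}\label{approx}
There is a reversible function $Z_a$ such that
\begin{equation}\label{Za}
Z_a=\ep V_0+\ep^2\big[V_1-L_r^{-1}N_2(V_0,V_0)\big]+O(\ep^3)\quad\text{in }\cX,
\end{equation}
with $V_1$ bounded in $\cX$ and $H_s$-valued. Its residual $R=Z_a'-LZ_a-N(Z_a)$ satisfies $\|R(\chi)\|\le Ce^{-\sigma d'/\ep}e^{-\ep|\chi|/2}$. Different choices of $(\sigma,d')$ change $Z_a$ by $O(\ep^\infty)$.
\end{lemma}

\begin{proof}
We remove the real poles of $G(\kappa)=(i\kappa-L)^{-1}$. Let $\tilde G$ equal $G$ on $H_s\oplus H_h$, and let it equal $\psi_mG$ on the $m$th mode of $H_c$, where
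\[
\psi_m(\kappa)=\frac{1-(\kappa/\kappa_m)^{2n}}{1+(\kappa/d')^{2n}},\qquad n=\Big\lceil\frac{\sigma d'}{2\ep}\Big\rceil .
\]
Suppose that $|{\rm Im}\,\kappa|\le\ep/2$. If $|\kappa|\ge d'/2$, the argument of $(\kappa/d')^{2n}$ has modulus at most $\sigma+o(1)<\pi/2$. The denominator is therefore comparable to $1+|\kappa/d'|^{2n}$ throughout the strip. The numerator divided by $\kappa-\kappa_m$ is a geometric sum, bounded by $C(1+|\kappa/d'|^{2n})$ because $|\kappa_m|\ge d>d'$. Thus $\tilde G_r$ is uniformly bounded, $\tilde G_r=-L_r^{-1}+O(|\kappa|)$, and
\begin{equation}\label{psi}
|\psi_m-1|\le C\min(1,|\kappa/d'|^{2n})\le Ce^{\sigma(|\kappa|-d')/\ep}.
\end{equation}

We solve $Z=\tilde GN(Z)$, with $\kappa=\ep\xi$, among reversible functions. Given $Z_s=\ep V$ with $V$ bounded in $\cX$, the contraction theorem gives $Z_r=\ep^2\tilde G_rN_2(V,V)+O(\ep^3)$, analytic in $V$. Since $N_2(V,V)$ contains only the harmonics $0$ and $\pm2$, the remaining equation is
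\[
V=\mathcal T_\ep(V)=\ep^2G_s\Big[N_3(V,V,V)+2N_2\big(V,\tilde G_rN_2(V,V)\big)+O(\ep)\Big]_s .
\]
Up to $O(\ep)$, the operator $\ep^2G_s$ maps $(A,B)$ to $(-(1+\xi^2)^{-1}B,0)$. With $\tilde G_r$ replaced by $-L_r^{-1}$, the $B$ coordinate of the bracket is the cubic solvability term of the multiple-scales expansion. By \eqref{NLS}, it equals $-2\alpha^{-2}|A|^2A$ at $\ep=0$. The limit map $\mathcal T_0$ therefore fixes $V_0$.

Both $\mathcal T_\ep(V_0)-V_0$ and $D\mathcal T_\ep(V_0)-D\mathcal T_0(V_0)$ are $O(\ep)$. To see this, note that the factor $\ep|\xi|$ from $\tilde G_r+L_r^{-1}$ is absorbed by $(1+\xi^2)^{-1}$ and by $\partial_XV_0\in\cX$. Second derivatives of $\mathcal T_\ep$ are bounded. The derivative $D\mathcal T_0(V_0)$ is the compact operator
\begin{equation}\label{K}
\mathcal KA=(1-\partial_X^2)^{-1}\varphi^2(4A+2A^*).
\end{equation}
A reversible $A$ has even real part and odd imaginary part. The kernels of $1-\partial_X^2-6\varphi^2$ and $1-\partial_X^2-2\varphi^2$ are spanned by $\varphi'$ and $\varphi$, which have the opposite parities. Hence $I-\mathcal K$ is invertible on reversible functions, and there is a locally unique fixed point $V=V_0+O(\ep)$.

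This proves \eqref{Za}. The residual is $(\psi-1)N(Z_a)_c$, so its bound follows from \eqref{psi}. Two choices of $\tilde G$ differ by an exponentially small operator from $\cX$ to the corresponding space with $\sigma=1$. The fixed point is uniformly nondegenerate in that space too, which proves the last claim.
\end{proof}

\subsection{Linearization and parametrization}

Consider the linearized equation
\begin{equation}\label{lin}
W'=[L+DN(Z_a)]W+g,\qquad g(-\chi)=-Sg(\chi).
\end{equation}
On $H_s$ we use the coordinates $z=(A,B/\ep)$. The $O(\ep)$ part of $DN(Z_a)$ shifts harmonics by $\pm1$, so it does not couple $H_s$ to itself. Therefore
\[
z'=\ep M_1z+M_2W_r+g_s,\qquad W_r'=(L_r+\ep M_3)W_r+\ep M_4z+g_r,
\]
with $|g_s|\le C\ep^{-1}\|g\|$. The operators $M_1-\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, $M_2$, $M_3$, $M_4$ and their $X$ derivatives are $O(e^{-|X|/2})$. Set
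\[
T_0=-L_r^{-1}M_4,\qquad T=T_0-\ep L_r^{-1}(M_3T_0-\partial_XT_0-T_0M_1-T_0M_2T_0),\qquad Y=W_r-\ep Tz .
\]
This change of variables respects reversibility and gives
\begin{align}
z'&=\ep(M_1+M_2T)z+M_2Y+g_s,\label{zeq}\\
Y'&=[L_r+\ep(M_3-TM_2)]Y+\ep^3M_5z+g_r-\ep Tg_s,\label{Yeq}
\end{align}
where $M_5=O(e^{-|X|/2})$. Let $\|W\|_\ep=\sup_\chi e^{-\ep^2|\chi|}\|W(\chi)\|$ and $\chi_1=8\Gamma\ep^{-2}$.

\begin{lemma}\label{linear}
For every $w=Sw\in H_c$, Eq.~\eqref{lin} has a unique reversible solution with $\|W\|_\ep<\infty$ and $Y_c(0)=w$. It satisfies
\begin{equation}\label{linest}
\|Y\|_\ep+\ep\|W\|_\ep\le C(\|w\|+\ep^{-2}\|g\|_\ep),\qquad \|w\|\le C(\|Y_c(2\chi_1)\|+\ep^{-2}\|g\|_\ep).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Za}, the homogeneous part of \eqref{zeq} is an $O(\ep)$ perturbation of $A_{XX}=A-\varphi^2(4A+2A^*)$. By the parity argument after \eqref{K}, this equation has no nonzero bounded reversible solution. Its reversible Green's function is thus $O(e^{-|X-X'|})$ on $X,X'\ge0$, and
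\[
\|z\|_\ep\le C(\ep^{-1}\|Y\|_\ep+\ep^{-2}\|g\|_\ep).
\]
In \eqref{Yeq}, integrate $Y_c$ from $\chi=0$ and use the two-sided Green's function for $Y_h$. Multiply the weight in the norm by $\exp(-\Lambda\int_0^{|\chi|}\ep e^{-\ep s/2}ds)$, which gives an equivalent norm. The term $\ep(M_3-TM_2)Y$ then contributes an operator of norm $O(\Lambda^{-1}+\ep)$. Fixing $\Lambda$ large, we obtain
\[
\|Y\|_\ep\le C(\|w\|+\ep^2\|z\|_\ep+\ep^{-2}\|g\|_\ep).
\]
The two couplings have product $O(\ep)$. This proves existence, uniqueness, and the first estimate. The hyperbolic equation now gives $\|Y_h\|_\ep\le C\ep(\|w\|+\ep^{-2}\|g\|_\ep)$. The second estimate follows from Gronwall's inequality for $Y_c$, applied backward from $2\chi_1$ to $0$.
\end{proof}

\section{Results}

\subsection{BBM and conduit bright traveling breather solutions}

We measure the background by $a_\infty(Z)=\limsup_{\chi\to\infty}\|\beta(\chi,\cdot)\|_{H^1}$.

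\begin{theorem}\label{th1}
Let $\sqrt3<\kt<k_*$ and $0<\Gamma'<\Gamma$. Let $\ep$ be sufficiently small, with $v$ and $\Omega$ given by \eqref{param}. For either equation and each $w=Sw\in H_c$ with $\|w\|\le\ep^6$, there is a reversible solution $Z^w$ of \eqref{SD} on all of $\mathbb R$. These solutions are distinct and have the following properties.

(a) The traveling breather $u$ given by $Z^0$ is a classical solution, and for all $(x,t)\in\mathbb R^2$,
\[
\big|u-1-2\alpha\ep\sech(\ep\chi)\cos(\kt\chi-\Omega t)\big|\le C\ep^2e^{-\ep|\chi|/2}+e^{-\Gamma'/\ep}.
\]

(b) We have $\sup_\chi\|Z^w-Z^0\|\le C\ep^{-1}\|w\|+e^{-\Gamma'/\ep}$ and
\[
C^{-1}\|w\|-e^{-\Gamma'/\ep}\le a_\infty(Z^w)\le C\|w\|+e^{-\Gamma'/\ep}.
\]

(c) Every reversible solution with $\sup_\chi\|Z-Z^0\|\le2\ep^7$ is one of the $Z^w$.
\end{theorem}

\begin{proof}
Choose $\sigma d'>\Gamma'$, and set $\delta_0=\ep^{-2}e^{-\sigma d'/\ep}$, $\delta=\|w\|+\delta_0$, and $\rho=\ep^{-2}\delta\le2\ep^4$.

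\emph{Truncated problem.} The difference $W=Z-Z_a$ must solve \eqref{lin} with $g=\mathcal N(W)-R$, where $\mathcal N(W)=N(Z_a+W)-N(Z_a)-DN(Z_a)W$. Inside $\mathcal N$, replace $W$ by its radial retraction onto the ball of radius $\rho$ in $H$. The truncated term is bounded by $C\rho^2$ and has Lipschitz constant $C\rho$. Since $\ep^{-3}\rho=O(\ep)$, Lemma~\ref{linear} and the contraction theorem give a unique solution with $Y_c(0)=w$, and $\|W\|_\ep\le C\ep^{-1}\delta$. The truncation is therefore inactive for $|\chi|\le3\chi_1$. On this interval $\cF$ is constant, and evaluating it at $\chi_1$ gives $|\cF|\le C\ep^{-2}\delta^2$.

\emph{Removal of the truncation.} For $\chi\ge\chi_1$ we have $e^{-\ep\chi/4}\le\delta^2$, so $\|Z'-LZ\|\le C\rho^2$. On $H_s\oplus H_h$, the operator $L$ has a dichotomy with rate $\ep$ and constant $C/\ep$, and $Z$ grows no faster than $e^{\ep^2\chi}$. Hence, for $\chi\ge2\chi_1$,
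\[
\|Z_n(\chi)\|\le C\ep^{-1}e^{-\ep\chi_1}\|Z(\chi_1)\|+C\ep^{-2}\rho^2\le C\delta .
\]
As long as $\|W\|\le\rho$, the flux $\cF$ is conserved, and \eqref{coercive} improves this bound to $\|W\|\le C\ep^{-1}\delta<\rho/2$. By continuity, the truncation is never active. We obtain an exact solution with
\begin{equation}\label{close}
\sup_\chi\|Z^w-Z_a\|\le C\ep^{-1}\delta .
\end{equation}
This proves the estimate in (a) and the first estimate in (b). A solution as in (c) has $\|Y_c(0)\|\le C\ep^7$. It and the corresponding $Z^w$ solve the same truncated problem with radius $2\ep^4$, so they coincide.

\emph{The background.} For $\chi\ge\chi_1$ we now have $\|Z\|\le C\ep^5$ and
\[
\|Z_n(\chi)\|\le C\ep^4e^{-\ep(\chi-\chi_1)}+C\ep^{-1}\int_{\chi_1}^\infty e^{-\ep|\chi-s|}\|Z(s)\|^2ds .
\]
Let $P(\chi)=|\cF|^{1/2}+e^{-\ep(\chi-\chi_1)/2}$. Divide by $P+\tau$, take the supremum, use \eqref{coercive}, and let $\tau\downarrow0$. This gives $\|Z_n\|\le C\ep^2P$ and $\|Z\|\le CP$. On $H_c$ the norm is equivalent to that of the $\beta$ component, so $a_\infty\asymp|\cF|^{1/2}$. Consequently,
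\begin{equation}\label{tail}
C^{-1}a_\infty\le\|Z(\chi)\|\le C(a_\infty+e^{-4\Gamma/\ep}),\qquad\chi\ge2\chi_1 .
\end{equation}
At $\chi=2\chi_1$, we have $Z_c=Y_c+O(e^{-4\Gamma/\ep})$. Also, $\ep^{-2}\|g\|_\ep\le C(\ep\delta+\delta_0)$. Thus \eqref{linest} and \eqref{tail} give
\begin{equation}\label{wa}
a_\infty\le C(\|w\|+\delta_0),\qquad \|w\|\le C(a_\infty+\delta_0),
\end{equation}
which completes (b).

\emph{Regularity.} If $w\in H^3$, the $H_s\oplus H_c$ part of $Z(0)$ lies in $H^3$. Write \eqref{SD} as an integral equation, integrating this part from $0$ and using the Green's function on $H_h$. Since $DN(Z)=O(\ep)$, its linearization is a contraction in the norms with weights $e^{-\nu|\chi|}$ and $e^{-2\nu|\chi|}$, for a small fixed $\nu>0$. First and second difference quotients in $\theta$ are therefore bounded in these norms. So $Z$ is locally bounded in $H^3$, and \eqref{SD} supplies the $\chi$ derivatives.
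\end{proof}

\subsection{Size of the BBM background}\label{size}

Let $a_{\min}(\ep)$ be the infimum of $a_\infty(Z)$ over all reversible solutions of \eqref{SD} with $\sup_\chi\|Z-Z^0\|\le\ep^7$.

\begin{theorem}\label{th2}
For the BBM equation and all but finitely many $\kt\in(\sqrt3,k_*)$, there is a constant $C_1$ such that $a_{\min}(\ep)\ge\exp(-\Gamma/\ep-C_1\ep^{-1/2})$ for all small $\ep$. Consequently,
\[
\lim_{\ep\to0}\ep\ln a_{\min}(\ep)=-\frac{\pi\kt(\kt^2-3)}{2(\kt^2-1)} .
\]
The lower bound holds for every $Z^w$, so none of these breathers is localized.
\end{theorem}

\begin{proof}
By Lemma~\ref{approx} and \eqref{close}, changing $(\sigma,d')$ changes $Z^0$ by $O(\ep^\infty)$. Theorem~\ref{th1} therefore gives $\limsup\ep\ln a_{\min}\le-\Gamma$. For the same reason, we may take $(\sigma,d')$ as close to $(\pi/2,d_0)$ as we wish when proving the lower bound. (The proof of Theorem~\ref{th1} and its uniqueness statement are unaffected if the radii $\ep^6$ and $2\ep^7$ are replaced by $2\ep^6$ and the set of all previously constructed $Z^w$.) Suppose that the lower bound fails for some $Z^w$ along a sequence $\ep\to0$, with $C_1$ large.

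\emph{A solvability condition.} Multiply $Z^w$ by an even cutoff that equals $1$ for $|\chi|\le2\chi_1$ and vanishes for $|\chi|\ge2\chi_1+1$. From now on, $\beta$ denotes the first component of this product, and $f=\beta^2/2$. Their Fourier transforms are entire.

By \eqref{tail}, the cutoff introduces a residual in \eqref{SD} of size $C(a_\infty+e^{-4\Gamma/\ep})$. On its support, $e^{\ep^{3/2}|\chi|}\le e^{C\ep^{-1/2}}$. For large $C_1$, its transform is thus $O(\ep^\infty)e^{-\Gamma/\ep}$ in the strip $|{\rm Im}\,\kappa|\le\ep^{3/2}$. Let $\eta>0$ be smaller than half the gap in Lemma~\ref{spec}(ii). In this strip, for $|{\rm Re}\,\kappa|\le d+\eta$,
\begin{equation}\label{band}
\hat\beta_m=\mu_m\hat f_m+O(\ep^\infty)e^{-\Gamma/\ep}.
\end{equation}
The error is summable in $m$, and for $m=\pm1$ we exclude the points within $\ep^{3/2}$ of the pole $\mp d$. Taking the residue of the transformed equation at the pole, and using $k_1\ne0$, gives
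\begin{equation}\label{solv}
e^{\pi d/(2\ep)}\hat f_1(-d)\to0 .
\end{equation}

\emph{The limit of the transform.} Set $b^\ep_m(\lambda)=e^{\pi\lambda/(2\ep)}\hat\beta_m(-\lambda)$ for $0\le\lambda\le d$. Let $*$ denote convolution over $[0,\lambda]$, and define the real constants
\begin{equation}\label{alpha1}
c_1=\frac1{\kt}-\frac1{d_0},\qquad c_2=\frac{\mu_2'(0)}{2\mu_0(0)+\mu_2(0)}\bigg|_{\ep=0},\qquad\alpha_1=-\frac\alpha2(3c_1+2c_2).
\end{equation}
Appendix~\ref{appB} proves the following three facts.

(i) On $[0,d]$,
\[
\sum_m|b_m^\ep|\le C(d-\lambda+\ep)^{-3/2},\qquad \sum_{m\ne\pm1}|b_m^\ep|\le C(\lambda+\ep)(d-\lambda+\ep)^{-1/2}.
\]

(ii) For each small $\lambda>0$, $\limsup_{\ep\to0}|b^\ep_{\pm1}(\lambda)-\alpha\mp\alpha_1\lambda|\le C\lambda^2$.

(iii) The difference $e^{\pi\lambda/(2\ep)}\hat f_m(-\lambda)-\frac12\sum_lb_l^\ep*b^\ep_{m-l}$ is $O(\ep)$ in $\ell^1$, locally uniformly on $[0,d_0)$. It is $O(\ep^{1/2})$ for $m=1$ and $\lambda=d$.

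By \eqref{band} and (iii), $b^\ep$ satisfies, up to $o(1)$, the Volterra system
\begin{equation}\label{inner}
b_m(\lambda)=\tfrac12\mu_m(-\lambda)\big|_{\ep=0}\sum_l(b_l*b_{m-l})(\lambda),\qquad0<\lambda<d_0 .
\end{equation}
Let $b$ be the solution constructed in Lemma~\ref{stokes} of Appendix~\ref{appA}. Compare $b^\ep(ds)$ with $b(d_0s)$ for $0<s<1$. Subtract the two systems, after eliminating the even harmonics from the equations for $m=\pm1$ near $s=0$. By (i) and Fatou's lemma, the upper limit of the difference satisfies the Lipschitz inequalities that give uniqueness in Lemma~\ref{stokes}. By (ii), it is $O(s^2)$ in the harmonics $\pm1$. It therefore vanishes, and $b^\ep(ds)\to b(d_0s)$ in $\ell^1$.

By (i), the integrand of $\sum_{l\ {\rm odd}}(b^\ep_l*b^\ep_{1-l})(d)$ is dominated by $C[s(1-s)]^{-1/2}$. Hence (iii) gives
\begin{equation}\label{Theta}
e^{\pi d/(2\ep)}\hat f_1(-d)\to\Theta(\kt)=\sum_{l\ {\rm odd}}(b_l*b_{1-l})(d_0).
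\end{equation}
Lemma~\ref{stokes} shows that $\Theta\ne0$ for all but finitely many $\kt$. This contradicts \eqref{solv}.
\end{proof}

\section{Discussion}

The factorization \eqref{factor} places the first-harmonic resonance at $k_1=2\kt/(\kt^2-1)+O(\ep^2)$. The third-order NLS prediction used in \cite{CMH} is $\kt-3\omega_0''/\omega_0'''$. The two agree to first order at $\kt=\sqrt3$, but the latter diverges at $\kt=1+\sqrt2$, where $k_1$ is regular. Near the zero-dispersion point, $\Gamma\sim\frac{3\pi}2(\kt-\sqrt3)$ is small. This is consistent with the prominent backgrounds computed there.

Every harmonic $m\ge1$ has a resonance, and Theorem~\ref{th1} assigns a free real parameter to each. We have not shown that any member of the family tends to a single cnoidal wave. For $\kt>k_*$, the second harmonic acquires a resonance with $D'<0$. The flux $\cF$ is then indefinite, and our confinement argument fails. We also leave open the lower bound for the conduit equation, whether $\Theta$ has any zeros, and stability.

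\section{Conclusion}

The BBM and conduit equations have exact bright traveling breathers on the whole line, with NLS soliton cores and exponentially small backgrounds. For the BBM equation and all but finitely many admissible carrier wave numbers, the background cannot be removed, and its smallest size has the explicit exponent \eqref{Gamma}. Continuing these solutions to the large amplitudes computed in \cite{CMH} is a natural next problem.

\appendix

\section{The Stokes constant}\label{appA}

\begin{lemma}\label{stokes}
System \eqref{inner} has a unique solution, locally bounded in $\ell^1$ on $[0,d_0)$, with $b_{\pm1}=\alpha\pm\alpha_1\lambda+O(\lambda^2)$ and $\sum_{m\neq\pm1}|b_m|=O(\lambda)$. The expression $\Theta$ in \eqref{Theta} converges absolutely and has finitely many zeros in $(\sqrt3,k_*)$.
\end{lemma}

\begin{proof}
Put $\lambda=d_0s$. Write $b_m=\alpha B_m(s)$ for odd $m$ and $b_m=\alpha^2d_0B_m(s)$ for even $m$. Let $B_o$ and $B_e$ be the odd and even parts of the sequence, and let $\star$ denote convolution in both $m$ and $s$. Then
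\[
B_m=\tfrac12\mu_m\,(B_o\star B_o+\alpha^2d_0^2B_e\star B_e)_m\quad(m\text{ even}),\qquad
B_m=\alpha^2d_0^2\mu_m\,(B_o\star B_e)_m\quad(m\text{ odd}),
\]
where
\[
\alpha^2d_0^2\mu_{\pm1}=-\frac{2(\kt\mp d_0s)}{(1+\kt^2)\gamma\,s^2(1\mp s)} .
\]
By \eqref{mu} and \eqref{gap}, the other multipliers are uniformly bounded for $0\le s\le1$. All coefficients, including $\alpha_1d_0/\alpha$, are analytic in $\kt$ in a complex neighborhood of the closed interval $[\sqrt3,k_*]$. The estimates below are uniform there.

On a short interval $[0,s_0]$, write $B_{\pm1}=1\pm(\alpha_1d_0/\alpha)s+R_\pm$ and use the norm $\sup s^{-2}(|R_+|+|R_-|)$. Given $R_\pm$, the other harmonics are determined by Volterra iteration. The odd ones are $O(s^2)$. The even ones equal their quadratic expressions in $B_{\pm1}$ up to $O(s^3)$. Substitution gives
\[
R_\pm(s)=s^{-2}\int_0^s(s-s')(4R_\pm+2R_\mp)(s')\,ds'+Q_\pm .
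\]
The terms of orders $1$ and $s$ cancel by the definitions of $\alpha$ and $\alpha_1$. The remainder $Q$ is bounded in the chosen norm at $R=0$, and has Lipschitz constant $O(s_0)$ on bounded sets. The integral operator has norm at most $6/12$. The equation is thus a contraction for small $s_0$.

Once the solution is known on $[0,s_1]$, the system on $[s_1,2s_1]$ is linear. It has bounded Volterra kernels away from $s=1$, so the solution extends uniquely to $[0,1)$. On a final interval $[1-\eta,1)$, use the norm
\[
\sup_s\Big[(1-s)\sum_{m=\pm1}|B_m|+(1-s)^{1/2}\sum_{m\ne\pm1}|B_m|\Big].
\]
In the equations for $m=\pm1$, the unknown odd harmonics are convolved with $B_e(s-s')=O(s-s')$. The linear operator therefore has norm $O(\eta^{1/2})$, and the solution has finite norm. Hence $\tilde\Theta=(B_o\star B_e)_1(1)$ converges absolutely. All the iterations converge uniformly, so $\tilde\Theta$ is analytic near $[\sqrt3,k_*]$. Moreover, $\Theta=\alpha^3d_0^2\tilde\Theta$.

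At $\kt=\sqrt3$ we have $d_0=0$, and the system reduces to
\[
s^2(1\mp s)B_{\pm1}=2B_{\pm1}*B_{\pm1}*B_{\mp1},\qquad B_{\pm1}(0)=1 .
\]
Neither function can have a first zero in $(0,1)$, so both are positive. Since $\mu_0+\mu_2/2=-2/3$ at this point,
\[
\tilde\Theta(\sqrt3)=-\tfrac23(B_1*B_1*B_{-1})(1)<0 .
\]
Thus $\tilde\Theta$ is not identically zero, and it has finitely many zeros on the compact interval.
\end{proof}

\section{Sharp Fourier bounds}\label{appB}

We prove (i)--(iii) of Sec.~\ref{size}. For real $\kappa$, let
\[
g^\sharp(\kappa)=\sum_m\sup_{|y|\le\ep^{3/2}}|\hat g_m(\kappa+iy)| .
\]
Then $(g_1g_2)^\sharp$ is at most the convolution of $g_1^\sharp$ and $g_2^\sharp$ over $\mathbb R$.

\emph{Preliminary bounds.} By \eqref{wa} and \eqref{close}, we have $\|Z^w-Z_a\|\le C\ep^{-3}e^{-\sigma d'/\ep}$. Together with \eqref{Za}, this yields
\begin{equation}\label{crude}
(\beta-\beta_{\rm NLS})^\sharp\le C\ep e^{-\sigma|\kappa|/\ep}+\vartheta(\kappa),\qquad\|\vartheta\|_{L^1}+\|\vartheta\|_{L^\infty}\le e^{-(\Gamma-\eta')/\ep},
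\end{equation}
for any $\eta'>\Gamma-\sigma d'$. Here $\vartheta=(\beta-\beta_a)^\sharp$, where $\beta_a$ is the first component of $Z_a$.

For the $L^1$ bound, note that $\beta-\beta_a$ and its $t$ derivative are both small in $L^2(d\chi;H^1)$ with weight $e^{2\ep^{3/2}|\chi|}$. The symbol of $\partial_t$ is linear in $\kappa$ with slope of modulus $v$, so the Cauchy-Schwarz inequality applies. By the mean value property, the supremum in $y$ costs only a power of $\ep$.

Fix $0<\eta\le\lambda_*\le d_0/4$ and $5/4\le h\le\pi/2$. For $0\le\lambda\le d$, define
\[
[g](\lambda)=e^{h\lambda/\ep}\sup_{|\kappa|\ge\lambda}e^{-\min(|\kappa|-\lambda,\eta)/\ep}g^\sharp(\kappa),\qquad
\|g\|_*=\int e^{\min(|\kappa|,\eta)/\ep}g^\sharp(\kappa)\,d\kappa .
\]
For $\kappa\ge\lambda$, split the convolution integral into $[0,\lambda]$, $(\lambda,\infty)$, and $(-\infty,0)$, and argue symmetrically for $\kappa\le-\lambda$. Since $\min(\cdot,\eta)$ is subadditive,
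\begin{equation}\label{prod}
[g_1g_2]\le[g_1]*[g_2]+[g_1]\,\|g_2\|_*+\|g_1\|_*\,[g_2].
\end{equation}

We will choose $\lambda_*$, then $\eta$, and then $\sigma$ and $d'$ such that $(\pi/2-\sigma)d_0+\eta'<\eta/2$. By \eqref{crude}, each function formed below satisfies $g^\sharp\le\ep^{-C}(e^{-\sigma|\kappa|/\ep}+\vartheta)$, after an arbitrarily small decrease of $\sigma$ and with a new $\vartheta$ of the same size. The wave numbers $|\kappa|\ge\lambda+\eta$ therefore contribute $O(\ep^\infty)$ to $[g](\lambda)$, and we may use \eqref{band} inside the brackets. From here on, $C$ is independent of $\eta$, $\sigma$, and $d'$. We write $\beta_o$ and $\beta_e$ for the odd and even harmonics of $\beta$, and $\beta_r$ for the harmonics $m\ne\pm1$.

\emph{Small wave numbers.} Write $g=O_l(K)$ if $[g]\le K(\lambda+\ep)^l$ on $[0,\lambda_*]$, and omit $K$ if $K\le C$. Such a function has $\|g\|_*\le CK\ep^{l+1}+O(\ep^\infty)$. By \eqref{prod}, $O_lO_{l'}=O_{l+l'+1}$. A multiplier of size $(|\kappa|+\ep)^{l'}$ on $|\kappa|\le2\lambda_*$ maps $O_l$ to $O_{l+l'}$. The constants in this step are also independent of $\lambda_*$.

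Assume that $[\beta-\beta_{\rm NLS}]\le q_0$ on $[0,\lambda_*]$, for a small constant $q_0$. Then $\beta=O_0$, and \eqref{band} gives the following in turn. First, $\beta_r=O_1$. Next, the odd harmonics with $|m|\ge3$ are $O_2$. With $A=\beta_1$, we then have $\beta_0=\mu_0|A|^2+O_3$, $\beta_2=\frac12\mu_2A^2+O_3$, and $f_1=\beta_0A+\beta_2A^*+O_4$.

Expand $\mu_0$, $\mu_2$, and $(\kappa^2+\ep^2)\mu_1$ to first order at $\kappa=\ep=0$. To keep all operators bounded, use the multiplier $\mathsf s=\sin\kappa$ in place of $\kappa$. We obtain
\begin{equation}\label{Aeq}
A=2\alpha^{-2}(\ep^2-\partial_\chi^2)^{-1}\big[|A|^2A+c_1\mathsf s(|A|^2A)+c_2A^*\mathsf s(A^2)\big]+O_2 .
\end{equation}
By \eqref{alpha1} and the identity $(1-\partial_X^2)\varphi'=6\varphi^2\varphi'$, the function
\[
A_0=\ep\alpha\varphi+i\ep^2\alpha_1\varphi',\qquad\hat A_0=\frac{\alpha-\alpha_1\kappa}{2\cosh[\pi\kappa/(2\ep)]},
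\]
also satisfies \eqref{Aeq}. Let $r=A-A_0$, and let $K\ge1$ be the least constant with $r=O_2(K)$. We also know that $[r]\le q_0+C\lambda_*$. Subtraction gives
\[
r-\mathcal Kr=O_2(K'),\qquad K'=C+C(q_0+\lambda_*)K .
\]

As in Lemma~\ref{approx}, $I-\mathcal K$ is invertible on reversible functions with integrable transform. Hence $\int|\hat r|\,d\kappa\le CK'\ep^3$ and $(\mathcal Kr)^\sharp\le CK'\ep^2$. This gives $[r]\le C_\Lambda K'\ep^2$ for $\lambda\le\Lambda\ep$.

The transform of $\ep^2\varphi^2$ is $\kappa/(2\sinh[\pi\kappa/(2\ep)])$, so $[\ep^2\varphi^2]\le\lambda+C\ep$. For $\lambda\ge\Lambda\ep$, inequality \eqref{prod} gives
\[
[\mathcal Kr]\le\frac{6K}{\lambda^2}\Big[\int_0^\lambda(\lambda-s+C\ep)(s+\ep)^2ds+C\ep^2\lambda^2\Big]\le\Big(\frac12+\frac C\Lambda\Big)K(\lambda+\ep)^2 .
\]
Fixing $\Lambda$ large, we conclude that $K\le CK'$. Thus $K\le C$ if $q_0+\lambda_*$ is small. It follows that $[\beta-\beta_{\rm NLS}]\le C\lambda_*\le q_0/2$ for $\lambda_*\ll q_0$, which improves the assumption.

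The assumption holds at $h=5/4$ by \eqref{crude}, and the brackets are continuous in $h$. It therefore holds at $h=\pi/2$, the value we use from now on. We have proved that $\beta=O_0$, $\beta_r=O_1$, and $r=O_2$. This gives (ii), as well as $\|\beta\|_*\le C\ep$ and $\|\beta_e\|_*\le C\ep^2$.

\emph{Continuation to the pole.} Let $U_1=[\beta-\beta_r]$, $U_r=[\beta_r]$, and $U=U_1+U_r$. Suppose that $U\le C'$ on $[0,\lambda_0]$, where $\lambda_*\le\lambda_0\le d-\eta/2$. Unlike $C$, the constant $C'$ may depend on $\eta$. Put
\[
\lambda_1=\min(\lambda_0+\eta,d),\qquad \ell=\lambda_1-\lambda+\ep,\qquad \Phi=1+\sup_{[\lambda_0,\lambda_1]}[f_1].
\]

We have $|\mu_{\pm1}|\le C/|\kappa\pm d|$ for $\lambda_*\le|\kappa|\le d+\eta$. In a square of half-width $\ep^{3/2}$ about the pole, we apply the maximum principle to the entire function $\hat\beta_{\pm1}$. The effective multiplier is then at most $C/(|\kappa\pm d|+\ep^{3/2})$. In $U_1(\lambda)$, wave numbers with $|\kappa|\ge(\lambda+\lambda_1)/2$ carry an additional factor $e^{-(\lambda_1-\lambda)/\ep}$. Consequently,
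\[
U_1\le C\Phi\,\ell^{-3/2}\quad\text{on }[\lambda_0,\lambda_1].
\]

In a Volterra convolution at such $\lambda$, at most one argument exceeds $\lambda_0$. When one does, the other lies in $[0,\lambda_*]$, where the previous step applies. Using $f_1=(\beta_o\beta_e)_1$, we obtain from \eqref{prod}
\begin{align*}
U_r(\lambda)&\le C'+C\int_{\lambda_0}^\lambda U\,ds+C\ep U(\lambda),\\
[f_1](\lambda)&\le C'+C\int_{\lambda_0}^\lambda\big[(\lambda-s+\ep)U+U_r\big]ds+C\ep^2U(\lambda)+C\ep U_r(\lambda).
\end{align*}
The first inequality and Gronwall's lemma give $U_r\le C'+C\Phi\ell^{-1/2}$. The second then gives $\Phi\le C'+C(\eta^{1/2}+\ep^{1/2})\Phi$. Fixing $\eta$ small, we obtain $\Phi\le C'$.

We advance $\lambda_0$ by $\eta/2$ and repeat. After finitely many steps $\lambda_1=d$, which proves (i) for the brackets and hence for $b^\ep$. Finally, the difference in (iii) is bounded by the last two terms of \eqref{prod}. These are $O(\ep U)$ in general. For $m=1$ and $\lambda=d$, they are $O(\ep^2U+\ep U_r)=O(\ep^{1/2})$. \hfill$\square$

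\begin{thebibliography}{99}
\bibitem{SK} H. Segur and M. D. Kruskal, Phys. Rev. Lett. \textbf{58}, 747 (1987).
\bibitem{Boyd} J. P. Boyd, Nonlinearity \textbf{3}, 177 (1990).
\bibitem{GS01} M. D. Groves and G. Schneider, Commun. Math. Phys. \textbf{219}, 489 (2001).
\bibitem{GS08} M. D. Groves and G. Schneider, J. Differential Equations \textbf{219}, 221 (2005); Commun. Math. Phys. \textbf{278}, 567 (2008).
\bibitem{DPS} T. Dohnal, D. E. Pelinovsky, and G. Schneider, Nonlinearity \textbf{37}, 055005 (2024).
\bibitem{Hewer} B. Hewer, \emph{Generalised pulse solutions for a class of quasilinear evolutionary equations with applications to water waves}, Ph.D. thesis, Saarland University (2023).
\bibitem{Lu} N. Lu, \emph{Small generalized breathers with exponentially small tails for Klein-Gordon equations}, arXiv:1307.6387.
\bibitem{GGSZ} O. M. L. Gomide, M. Guardia, T. M. Seara, and C. Zeng, \emph{On small breathers of nonlinear Klein-Gordon equations via exponentially small homoclinic splitting}, arXiv:2107.14566.
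\bibitem{MH} M. D. Maiden and M. A. Hoefer, Proc. R. Soc. A \textbf{472}, 20160533 (2016).
\bibitem{Mao} Y. Mao, S. Chandramouli, W. Xu, and M. A. Hoefer, Phys. Rev. Lett. \textbf{131}, 147201 (2023).
\bibitem{CMH} S. Chandramouli, Y. Mao, and M. A. Hoefer, \emph{Bright traveling breathers in media with long-range, nonconvex dispersion}, arXiv:2309.09001.
\bibitem{KM} C. Kwak and C. Mu\~noz, \emph{Extended decay properties for generalized BBM equations}, arXiv:1802.01925.
\bibitem{AY} T. R. Akylas and T.-S. Yang, Stud. Appl. Math. \textbf{94}, 1 (1995).
\bibitem{HM} J. M. Hammersley and G. Mazzarino, IMA J. Appl. Math. \textbf{42}, 43 (1989).
\bibitem{AM} C. J. Amick and J. B. McLeod, Arch. Rational Mech. Anal. \textbf{109}, 139 (1990).
\bibitem{Harris} S. E. Harris, Nonlinearity \textbf{9}, 187 (1996).
\end{thebibliography}

\end{document}
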